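\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\heat}{(\partial_t-\Delta)}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{An elementary proof of a priori bounds for the generalised Parabolic Anderson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the a priori bounds of Chandra, Feltes and Weber for the renormalised equation $\heat u=\sigma(u)\xi$ on the torus, with $\sigma\in C_b^2(\R)$ and $\xi$ of regularity $-1-\kappa$. The solution is compared with a single supersolution, built from one trajectory of the ODE $\Phi'=\sigma(\Phi)$. Along this trajectory the chain rule removes the singular product, so neither Regularity Structures nor any other local solution theory for singular equations is needed. The argument works for $\kappa<1/4$, which contains the original range $\kappa<\bar\kappa\approx0.132$. It gives smaller powers of the noise and linear growth in time.
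\end{abstract}

\section{Introduction}

This note is concerned with $L^\infty$ bounds for spatially periodic solutions $u:[0,\infty)\times\R^d\to\R$ of the generalised Parabolic Anderson Model
\begin{equation}\label{eq:formal}
  \heat u=\sigma(u)\xi ,
\end{equation}
where the noise $\xi$ has parabolic H\"older regularity $-1-\kappa$. For $\kappa>0$ the product has to be renormalised. Solutions for short times were constructed by means of Regularity Structures in \cite{Hai14} and of Paracontrolled Calculus in \cite{GIP15}.

If $\sigma$ has zeros on both sides of the initial condition, these are constant barriers and the solution is global \cite{CFG17}. General $\sigma\in C^2_b$ was first treated by Chandra, Feltes and Weber \cite{CFW24}, for $\kappa<\bar\kappa\approx0.132$. They prove an interior estimate for modelled distributions and then extract a transport term from the reconstruction error. This idea was carried over to Paracontrolled Calculus in \cite{SZZ24}, and the equation on the plane was treated in \cite{SZZ26}. See \cite{BC24} for the related Sine-Gordon model.

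The simplest earlier argument we know of, and the closest to ours, is due to Esquivel and Schwarzfischer \cite{ES26}; it was adapted to the generalised KPZ equation in \cite{SS26}. They observe that the solution started from a constant stays near that constant for a time independent of its value, and they use such solutions as barriers on successive short intervals. This gives linear growth in time in the full subcritical regime, for smooth $\sigma$ with sufficiently many bounded derivatives. The analytic work lies in the control of the barriers. It is supplied by the composition, integration and fixed point theorems for singular modelled distributions \cite[Thms 4.16, 7.1, 7.8]{Hai14}, and thus by the Reconstruction Theorem and the multi-level Schauder estimate.

From \cite{ES26} we take the idea of comparing $u$ with a barrier that sees the initial condition only through its supremum. Our contribution is a barrier which requires none of the theory just listed. It is given by a formula, up to a corrector whose equation contains only classically well-defined products. The one linear estimate needed for the corrector is proved in the appendix.

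We now fix the setting, which is that of \cite[Thms 1 and 2]{CFW24}. Let $\xi$ be smooth and $2\pi$-periodic in space, let $Y$ be a spatially $2\pi$-periodic solution of
\begin{equation}\label{eq:Y}
  \heat Y=\xi ,
\end{equation}
and let $C\in\R$ be a renormalisation constant. Given a bounded $2\pi$-periodic $u_0$, let $u$ be the mild solution of
\begin{equation}\label{eq:main}
  \heat u=\sigma(u)\diamond\xi:=\sigma(u)\xi-C\sigma'(u)\sigma(u)
\end{equation}
with $u(0,\cdot)=u_0$. The smoothness of $\xi$ is qualitative: the bounds may depend on $\xi$ and $C$ only through the following quantities.

For $z=(t,x)$ put $|z|:=\max\{|t|^{1/2},|x|\}$. Fix once and for all a smooth $\varphi\geqslant0$, even in $x$, of integral one and supported in $\{|z|<1,\ t<0\}$, and set
\[
  \varphi_z^r(\bar t,\bar x):=r^{-d-2}\varphi\Big(\frac{\bar t-t}{r^2},\frac{\bar x-x}{r}\Big).
\]
For a strip $D=D_{t_0}^{t_1}:=[t_0,t_1]\times\R^d$, call $(z,r)$ \emph{admissible} if $0<r<1$ and $t_0+r^2\leqslant t\leqslant t_1$, so that $\varphi_z^r$ is supported inside $D$. Define
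\begin{align*}
  C_1(D)&:=\sup_{z\neq\bar z\in D}\frac{|Y(z)-Y(\bar z)|}{|z-\bar z|^{1-\kappa}},\\
  C_2(D)&:=\sup_{(z,r)\text{ admissible}}r^{2\kappa}\,\big|\big\langle(Y-Y(z))\xi-C,\varphi_z^r\big\rangle\big| ,
\end{align*}
and $N(D):=\max\{C_1(D),C_2(D)^{1/2}\}$. For $D=D_{n-1}^n$ we write $C_{1,n}$, $C_{2,n}$ and $N_n$, and we assume that these are finite. The constants called $C_{1,n}$ and $C_{2,n}$ in \cite{CFW24} are at least as large as ours, because they involve more test functions and also bounds on $\xi$ and $(\bar x-x)\xi$. We write $\|\cdot\|$ for the supremum norm over $\R$ or $\R^d$, and $\|\cdot\|_D$ for that over $D$.

\begin{assumption}\label{ass}
  We have $0<\kappa<1/4$, and $\sigma\in C^2(\R)$ satisfies $\|\sigma\|,\|\sigma'\|,\|\sigma''\|\leqslant C_\sigma$.
\end{assumption}

The main theorem bounds $u$ up to time one.

\begin{theorem}\label{thm:main}
  Under Assumption \ref{ass} there is a constant $K$, depending only on $\kappa$, $d$ and $C_\sigma$, such that
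  \[
    \|u\|_{D_0^1}\leqslant\|u_0\|+K\max\Big\{N_1,N_1^{\frac2{1-\kappa}}\Big\}.
  \]
\end{theorem}

Since $\|u_0\|$ comes with coefficient one, the bound can be iterated.

\begin{theorem}\label{thm:growth}
  Under Assumption \ref{ass}, with the same $K$ and for every integer $n\geqslant1$,
  \[
    \|u\|_{D_0^n}\leqslant\|u_0\|+K\sum_{i=1}^n\max\Big\{N_i,N_i^{\frac2{1-\kappa}}\Big\}.
  \]
\end{theorem}

The estimates of \cite[Thms 1 and 2]{CFW24} are the following consequence, for $\kappa<\bar\kappa$ and certain exponents $2/3<\beta_2<\beta_1<1$.

\begin{corollary}\label{cor}
  Let Assumption \ref{ass} hold, let $\beta_1,\beta_2\in[0,1)$ and put $K':=1+2K$. Then
  \[
    \|u\|_{D_0^1}\leqslant K'\max\Big\{1,\|u_0\|,C_{1,1}^{\frac2{(1-\kappa)(1-\beta_1)}},C_{2,1}^{\frac1{(1-\kappa)(1-\beta_2)}}\Big\},
  \]
  and for $n\geqslant1$ and $n<t\leqslant n+1$,
  \[
    \|u\|_{D_0^t}\leqslant K'\max\Big\{\|u_0\|,\max_{1\leqslant i\leqslant n+1}\Big\{1,C_{1,i}^{\frac2{1-\kappa}},C_{2,i}^{\frac1{1-\kappa}}\Big\}^{\frac1{(1-\beta_1)^2}}t^{\frac1{1-\beta_1}}\Big\}.
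  \]
\end{corollary}

\begin{proof}
  We have $\max\{N_i,N_i^{2/(1-\kappa)}\}\leqslant\max\{1,C_{1,i}^{2/(1-\kappa)},C_{2,i}^{1/(1-\kappa)}\}$. Now use $n+1\leqslant2t$, and $\max\{1,y\}\leqslant\max\{1,y^p\}$ for $y\geqslant0$, $p\geqslant1$.
\end{proof}

\begin{remark}
  The entry $1$ in these maxima is not displayed in the statements of \cite{CFW24}. It is implicit in the proof there, whose bootstrap threshold is taken larger than $\max\{1,\|u_0\|\}$, and it cannot be omitted. Indeed, take $\sigma\equiv1$, $\xi\equiv\eta$, $Y=\eta t$ and $C=u_0=0$ with $\eta\downarrow0$. Then $u=\eta t$, while $C_{1,n}\leqslant\eta$ and $C_{2,n}\leqslant\eta^2$ with either definition of the constants. The same example shows that the term $N_1$ in Theorem \ref{thm:main} and the linear growth in Theorem \ref{thm:growth} are optimal.
\end{remark}

\begin{remark}
  As $K$ does not depend on $C$, the bounds pass to the limit along smooth approximations of a rough noise for which each $N_n$ stays bounded, such as spatial white noise for $d=2$. Our barrier uses that \eqref{eq:main} has a single noise term. We do not treat the variants with several noises or with a mass, for which see \cite[Rem.~2, Thm 3]{CFW24} and \cite{ES26}.
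\end{remark}

\subsection{Organisation of the article}

Section \ref{sec:strategy} derives the identity behind the proof. Section \ref{sec:setup} fixes notation and bounds $\nabla Y$ and $|\nabla Y|^2-C$. The corrector is constructed in Section \ref{sec:corrector}, and Theorems \ref{thm:main} and \ref{thm:growth} are proved in Section \ref{sec:max}. Appendix \ref{app} contains the linear estimate.

\section{Strategy of the proof}\label{sec:strategy}

The difficulty met in \cite{CFW24} is that the local expansion of $\sigma(u)$ has an error which is super-linear in the generalised gradient of $u$. As in \cite{ES26}, we avoid it by estimating a barrier in place of $u$.

For $a\in\R$, let $\Phi:\R\to\R$ and $g:\R\to\R$ be given by
\begin{equation}\label{eq:ode}
  \Phi'=\sigma(\Phi),\qquad\Phi(0)=a,\qquad g:=\sigma'\circ\Phi .
\end{equation}
Then $\Phi''=g\,\Phi'$, so $\Phi'=\sigma(\Phi)$ has the sign of $\sigma(a)$ everywhere. Moreover, whatever the value of $a$,
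\begin{equation}\label{eq:g}
  |\Phi(y)-a|\leqslant C_\sigma|y|,\qquad\|g\|\leqslant C_\sigma,\qquad\|g'\|\leqslant C_\sigma^2 .
\end{equation}
If $w=\Phi(V)$ for a function $V(t,x)$, the chain rule gives $\heat w=\Phi'(V)\heat V-\Phi''(V)|\nabla V|^2$, that is,
\begin{equation}\label{eq:key}
  \heat w-\sigma(w)\diamond\xi=\sigma(w)\Big[\heat V-\xi-g(V)\big(|\nabla V|^2-C\big)\Big].
\end{equation}
Inside the bracket the noise is additive, and the factor in front has a fixed sign, which we may take to be non-negative. It therefore suffices to make the bracket non-negative. We proceed as follows.
\begin{enumerate}
  \item Rescale so that the noise has a small size $\eps$. The time interval becomes long.
  \item Set $V=Y+h+\eps t$, so that $\xi$ cancels, and let the corrector $h$ solve
  \begin{equation}\label{eq:h}
    (\partial_t-\Delta+1)h=g(Y+h+\eps t)\big(|\nabla Y+\nabla h|^2-C\big),\qquad h(0,\cdot)=0 .
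  \end{equation}
  The right hand side is quadratic in small quantities, and its roughest factor $|\nabla Y|^2-C$ has regularity $-2\kappa$ only. Thanks to the damping $+1$, there is a solution with $|h|\leqslant\eps$ on the whole time interval.
  \item The bracket in \eqref{eq:key} now equals $\eps-h\geqslant0$. Hence $w$ is a supersolution, and $u\leqslant w\leqslant a+C_\sigma|V|$ if $u\leqslant w$ initially.
\end{enumerate}

Composing with the flow of $\sigma$ is the transformation of Doss \cite{Dos77} and Sussmann \cite{Sus78} for stochastic differential equations. For $\sigma(u)=u$ it becomes the exponential transformation of Hairer and Labb\'e \cite{HL15}, who likewise reduce the equation to Young products involving $\nabla Y$ and $|\nabla Y|^2-C$. For non-linear $\sigma$, a renormalised squared gradient is used within a paracontrolled ansatz in \cite{CFX24}.

\section{Setup}\label{sec:setup}

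Assumption \ref{ass} is in force from now on, and $\lesssim$ hides constants depending only on $\kappa$, $d$ and $C_\sigma$. To allow for rescaling, we work on a strip $D=D_0^T$ of arbitrary length $T>0$. By \emph{data on $D$} we mean a constant $C$ and functions $\xi,Y$ which are smooth on $D$, satisfy \eqref{eq:Y} and are periodic in space with an arbitrary common period. ``Periodic'' refers to this period. A \emph{classical} solution is continuous on $D$ and of class $C^{1,2}$ in its interior.

We use a single H\"older exponent,
\[
  \alpha:=\kappa+\tfrac14,\qquad\text{so that}\qquad2\kappa<\alpha<\tfrac12 ,
\]
and the sub-multiplicative norm
\[
  \|q\|_\alpha:=\|q\|_D+\sup_{z\neq\bar z\in D}\frac{|q(z)-q(\bar z)|}{|z-\bar z|^\alpha}.
\]
For $\beta\geqslant0$ and $f$ bounded and continuous on $D$, let
\[
  [f]_{-\beta}:=\sup_{(z,r)\text{ admissible}}r^\beta|\langle f,\varphi_z^r\rangle|,
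  \qquad\mathcal If:=G*(\one_Df),
\]
where $G(t,x):=\one_{t>0}\,e^{-t}(4\pi t)^{-d/2}e^{-|x|^2/4t}$ and $*$ is convolution on $\R^{1+d}$.

We rely on two textbook facts. If $f$ is bounded and H\"older continuous on $D$, then $h=\mathcal If$ is a classical solution of $(\partial_t-\Delta+1)h=f$ with $h(0,\cdot)=0$ \cite[Ch.~1]{Fri64}. A continuous map of a non-empty compact convex subset of a Banach space into itself has a fixed point (Schauder's theorem, \cite[Thm 11.1]{GT01}).

The only place where $C_2(D)$ is used is the following lemma.

\begin{lemma}\label{lem:Y}
  For any data on $D$, the functions $\partial_iY$ and $\Theta:=|\nabla Y|^2-C$ satisfy
  \[
    [\partial_iY]_{-\kappa}\lesssim N(D),\qquad[\Theta]_{-2\kappa}\lesssim N(D)^2 .
  \]
\end{lemma}

\begin{proof}
  Let $(z,r)$ be admissible and $Y_z:=Y-Y(z)$. On the support of $\varphi_z^r$ we have $|Y_z|\leqslant C_1(D)r^{1-\kappa}$. Hence
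  \[
    |\langle\partial_iY,\varphi_z^r\rangle|=|\langle Y_z,\partial_i\varphi_z^r\rangle|\lesssim C_1(D)r^{-\kappa}.
  \]
  Next, $\frac12\heat Y_z^2=Y_z\xi-|\nabla Y|^2$, so $\Theta=(Y_z\xi-C)-\frac12\heat Y_z^2$. Integrating by parts,
  \begin{align*}
    |\langle\Theta,\varphi_z^r\rangle|
    &\leqslant C_2(D)r^{-2\kappa}+\tfrac12\big|\big\langle Y_z^2,(\partial_t+\Delta)\varphi_z^r\big\rangle\big|\\
    &\lesssim\big(C_2(D)+C_1(D)^2\big)r^{-2\kappa}.\qedhere
  \end{align*}
\end{proof}

\section{Corrector estimate}\label{sec:corrector}

In this section we solve \eqref{eq:h} for small noise.

\begin{proposition}\label{prop:h}
  There is $\eps_0\in(0,1]$, depending only on $\kappa$, $d$ and $C_\sigma$, with the following property. Consider data on $D$ with $N(D)\leqslant\eps\leqslant\eps_0$, and $g\in C^1(\R)$ with $\|g\|\leqslant C_\sigma$ and $\|g'\|\leqslant C_\sigma^2$. Then \eqref{eq:h} has a periodic classical solution $h$ with $\|h\|_D\leqslant\eps$.
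\end{proposition}

The tool is the usual combination of Young multiplication with the smoothing of the heat kernel: for $0\leqslant\beta\leqslant2\kappa$, uniformly in $T$,
\begin{equation}\label{eq:linear}
  \|\mathcal I(qf)\|_\alpha+\|\nabla\mathcal I(qf)\|_\alpha\lesssim\|q\|_\alpha\,[f]_{-\beta}.
\end{equation}
This is Lemma \ref{lem:linear} in the appendix.

\begin{proof}[Proof of Proposition \ref{prop:h}]
  Let $E$ be the Banach space of periodic functions $h$ on $D$ such that $h$ and $\nabla h$ are continuous, with norm $\|h\|_D+\|\nabla h\|_D$. The set
  \[
    B:=\{h\in E:\|h\|_\alpha+\|\nabla h\|_\alpha\leqslant\eps\}
  \]
  is convex, and it is compact in $E$ by the Arzel\`a--Ascoli theorem. For $h\in B$ put $q_h:=g(Y+h+\eps t)$. Between two points at distance $r\leqslant1$, the argument of $g$ changes by at most $\eps(r^{1-\kappa}+r^\alpha+r^2)\leqslant3r^\alpha$. As $g$ is bounded and Lipschitz, $\|q_h\|_\alpha\lesssim1$.

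  The right hand side of \eqref{eq:h} is
  \[
    F(h):=q_h\,\Theta+2\sum_{i=1}^d(q_h\partial_ih)\,\partial_iY+q_h|\nabla h|^2 .
  \]
  Apply \eqref{eq:linear} to these terms with $(f,\beta)=(\Theta,2\kappa)$, $(\partial_iY,\kappa)$ and $(1,0)$, respectively. By Lemma \ref{lem:Y},
  \[
    \|\mathcal IF(h)\|_\alpha+\|\nabla\mathcal IF(h)\|_\alpha\lesssim1\cdot\eps^2+\eps\cdot\eps+\eps^2\cdot1 .
  \]
  Thus $h\mapsto\mathcal IF(h)$ maps $B$ into itself if $\eps_0$ is small enough. This map is continuous for the norm of $E$: indeed $F$ is continuous into $L^\infty(D)$ because $\nabla Y$ is bounded, and $G,\nabla G\in L^1$. Schauder's theorem gives a fixed point $h\in B$. Since $F(h)$ is H\"older continuous, $h$ is a classical solution of \eqref{eq:h}.
\end{proof}

\section{Maximum principle}\label{sec:max}

The comparison with the barrier yields the following bound.

\begin{proposition}\label{prop:small}
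  Consider data on $D=D_0^T$ with $N(D)\leqslant\eps\leqslant\eps_0$. Every periodic classical solution $u$ of \eqref{eq:main} on $D$ satisfies
  \[
    \|u\|_D\leqslant\|u(0,\cdot)\|+C_\sigma\big(\osc_DY+\eps(1+T)\big),
  \]
  where $\osc_DY:=\sup_DY-\inf_DY$.
\end{proposition}

We first deduce the main theorem from it by scaling.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $\lambda$ be the largest number in $(0,1]$ for which $\eps:=\lambda^{1-\kappa}N_1\leqslant\eps_0$. Fix $s\in(0,1)$ and put $S(t,x):=(s+\lambda^2t,\lambda x)$ and $T:=(1-s)\lambda^{-2}$. For positive times $Y$ is smooth and $u$ is a classical solution, since $\xi$ is smooth and $\sigma$ and $\sigma'\sigma$ are bounded and Lipschitz. So $u\circ S$ is a classical solution of \eqref{eq:main} on $D=D_0^T$ for the data
  \[
    \lambda^2C,\qquad\lambda^2\,\xi\circ S,\qquad Y\circ S .
  \]
  We have $|Sz-S\bar z|=\lambda|z-\bar z|$ and $\langle f\circ S,\varphi_z^r\rangle=\langle f,\varphi_{Sz}^{\lambda r}\rangle$, and $(Sz,\lambda r)$ is admissible for $D_0^1$ whenever $(z,r)$ is admissible for $D$. The new data therefore satisfy $C_1(D)\leqslant\lambda^{1-\kappa}C_{1,1}$ and $C_2(D)\leqslant\lambda^{2-2\kappa}C_{2,1}$, so $N(D)\leqslant\eps$. By periodicity, $\osc_{D_0^1}Y\leqslant\pi\sqrt d\,N_1$. Proposition \ref{prop:small} now gives
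  \[
    \|u\|_{D_s^1}\leqslant\|u(s,\cdot)\|+C_\sigma\big(\pi\sqrt d\,N_1+2\lambda^{-1-\kappa}N_1\big),
  \]
  and by the choice of $\lambda$,
  \[
    \lambda^{-1-\kappa}N_1=\max\Big\{N_1,\ \eps_0^{-\frac{1+\kappa}{1-\kappa}}N_1^{\frac2{1-\kappa}}\Big\}.
  \]
  Finally, the right hand side of \eqref{eq:main} is bounded on $D_0^1$, so $\|u(s,\cdot)\|\leqslant\|u_0\|+O(s)$ by Duhamel's formula. Let $s\downarrow0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:small}}

The function $-u$ solves \eqref{eq:main} with $\sigma$ replaced by $y\mapsto-\sigma(-y)$, so it is enough to bound $u$ from above. Let $a:=\|u(0,\cdot)\|$. The equation, $N(D)$ and $\osc_DY$ are unchanged if we replace $(\sigma,\xi,Y)$ by $(-\sigma,-\xi,-Y)$ or add a constant to $Y$. We may therefore assume that
\[
  \sigma(a)\geqslant0\qquad\text{and}\qquad\min_xY(0,x)=0 .
\]
Take $\Phi$ and $g$ from \eqref{eq:ode}, so that $\Phi'=\sigma(\Phi)\geqslant0$. By \eqref{eq:g}, Proposition \ref{prop:h} applies to this $g$ and provides $h$. Define
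\[
  w:=\Phi(Y+h+\eps t).
\]
Then $w(0,\cdot)=\Phi(Y(0,\cdot))\geqslant a\geqslant u(0,\cdot)$. By \eqref{eq:key}, \eqref{eq:Y} and \eqref{eq:h},
\[
  \heat w-\sigma(w)\diamond\xi=\sigma(w)(\eps-h)\geqslant0 .
\]

Since $\sigma$ and $\sigma'\sigma$ are Lipschitz and $\xi$ is bounded on $D$, it follows that $\heat(u-w)\leqslant\Lambda|u-w|$ for some finite $\Lambda$, whose size is irrelevant. The periodic function $v:=e^{-(\Lambda+1)t}(u-w)$ is non-positive at $t=0$ and satisfies $\heat v\leqslant-v<0$ wherever $v>0$. It thus cannot have a positive maximum over $D_0^{T'}$ for any $T'<T$. Hence $u\leqslant w$ on $D$, and by \eqref{eq:g},
\[
  u\leqslant a+C_\sigma|Y+h+\eps t|\leqslant a+C_\sigma\big(\osc_DY+\eps+\eps T\big).
\]
This proves the proposition.\qed

\subsection{Proof of Theorem \ref{thm:growth}}

Theorem \ref{thm:main}, shifted in time, gives for every $i\geqslant1$
\[
  \|u\|_{D_{i-1}^i}\leqslant\|u(i-1,\cdot)\|+K\max\Big\{N_i,N_i^{\frac2{1-\kappa}}\Big\}.
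\]
The claim follows by induction on $n$.\qed

\appendix

\section{Multiplication and Integration}\label{app}

The estimate \eqref{eq:linear} is of a standard kind. We prove it in full because $[f]_{-\beta}$ involves only one test function and only the interior of $D$. The factorisation in Step 2 is a variant of a device of Caravenna and Zambotti \cite{CZ20}.

\begin{lemma}\label{lem:linear}
  Let $D=D_0^T$ and $0\leqslant\beta\leqslant2\kappa$. Let $f$ be bounded and continuous on $D$, and let $\|q\|_\alpha<\infty$. Then \eqref{eq:linear} holds with a constant depending only on $\kappa$ and $d$.
\end{lemma}

\begin{proof}
  Put $M:=[f]_{-\beta}$ and extend $f$ by zero outside $D$. For $\psi\in L^1(\R^{1+d})$ write $\delta_\zeta\psi:=\psi(\cdot+\zeta)-\psi$ and
  \[
    \tn{\psi}_\theta:=\|\psi\|_{L^1}+\sup_{\zeta\neq0}|\zeta|^{-\theta}\|\delta_\zeta\psi\|_{L^1}.
  \]
  Shifts with $|\zeta|>1$ contribute at most $2\|\psi\|_{L^1}$ to the supremum. In particular $\tn{\psi}_\alpha\lesssim\tn{\psi}_{2\alpha}$.

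  \smallskip\noindent\textbf{Step 1: cut-offs in time.} We claim that if $\tn{\psi}_\alpha\leqslant1$, then for every bounded time interval $J$,
  \begin{equation}\label{eq:cut}
    \|\one_J\psi\|_{L^1}\lesssim|J|^{\alpha/2}\qquad\text{and}\qquad\tn{\one_J\psi}_\alpha\lesssim1 .
  \end{equation}
  Let $m(\tau)\leqslant1$ be the supremum of $\|\one_J\psi\|_{L^1}$ over intervals of length $\tau$. The masses of $|\psi|$ over such a $J$ and over $J+\tau$ differ by at most $\tau^{\alpha/2}$, so $2m(\tau)\leqslant m(2\tau)+\tau^{\alpha/2}$. Iterating,
  \[
    m(\tau)\leqslant\sum_{j\geqslant0}2^{-j-1}(2^j\tau)^{\alpha/2}\lesssim\tau^{\alpha/2}.
  \]
  The second bound follows, because $|\delta_\zeta(\one_J\psi)|\leqslant|\delta_\zeta\psi|+|\psi\,\delta_\zeta\one_J|$ and $\delta_\zeta\one_J$ vanishes outside two time intervals of length at most $|\zeta|^2$.

  \smallskip\noindent\textbf{Step 2: duality.} We claim that
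  \begin{equation}\label{eq:dual}
    |\langle f,\psi\rangle|\lesssim M\tn{\psi}_\alpha .
  \end{equation}
  Assume that $\tn{\psi}_\alpha\leqslant1$. The operators $A_rf(z):=\langle f,\varphi_z^r\rangle$ are convolutions with probability densities, so they commute. For $r<1$ we have $|A_rf|\leqslant Mr^{-\beta}$ at times in $[r^2,T]$, and hence $|A_r^2f|\leqslant Mr^{-\beta}$ at times in $[2r^2,T]$. The adjoint $A_r^*$ extends time supports only downwards, by at most $r^2$, and $\|A_r^*\chi-\chi\|_{L^1}\leqslant r^\alpha\tn{\chi}_\alpha$ for every $\chi$.

  Let $\psi_r:=\one_{[2r^2,T]}\psi$, which is zero if $2r^2>T$, and $I_r:=\langle A_r^2f,\psi_r\rangle$. Then $|I_{1/2}|\lesssim M$, and $I_r\to\langle f,\psi\rangle$ as $r\downarrow0$ by dominated convergence. Factorising $A_r^2-A_{2r}^2$, we get for $r\leqslant1/4$
  \[
    I_r-I_{2r}=\big\langle A_r^2f,\psi_r-\psi_{2r}\big\rangle+\big\langle(A_r+A_{2r})f,(A_r^*-A_{2r}^*)\psi_{2r}\big\rangle .
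  \]
  In both pairings the right entry has $L^1$ norm $\lesssim r^\alpha$, by \eqref{eq:cut}. These entries are supported at times in $[2r^2,T]$ and $[4r^2,T]$, respectively, where the left entries are bounded by $2Mr^{-\beta}$. So $|I_r-I_{2r}|\lesssim Mr^{\alpha-\beta}$. Since $\alpha-\beta\geqslant\alpha-2\kappa>0$, summing over $r=2^{-n}$, $n\geqslant2$, proves \eqref{eq:dual}.

  \smallskip\noindent\textbf{Step 3: the heat kernel.} Let $k$ be $G$ or one of its spatial derivatives $\partial_iG$. From the formula for $G$, for $t>0$,
  \[
    \int_{\R^d}\big(|k|+t^{1/2}|\nabla k|+t|\partial_tk|\big)(t,x)\dd x\lesssim t^{-1/2}e^{-t/2}.
  \]
  Let $|\zeta|=r\leqslant1$. Using the triangle inequality at times $t\leqslant2r^2$ and the fundamental theorem of calculus at times $t>2r^2$, we find
  \[
    \|\delta_\zeta k\|_{L^1}\lesssim\int_0^{3r^2}\frac{\mathrm dt}{t^{1/2}}+\int_{r^2}^\infty\Big(\frac rt+\frac{r^2}{t^{3/2}}\Big)e^{-t/2}\dd t\lesssim r(1+|\log r|).
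  \]
  As $2\alpha<1$, this gives $\tn{k}_\alpha\lesssim\tn{k}_{2\alpha}\lesssim1$. For all $\zeta,\zeta'$ it follows that $\|\delta_{\zeta'}\delta_\zeta k\|_{L^1}\lesssim\min\{|\zeta|,|\zeta'|\}^{2\alpha}\leqslant|\zeta|^\alpha|\zeta'|^\alpha$. Therefore
  \begin{equation}\label{eq:kernel}
    \tn{k}_\alpha\lesssim1\qquad\text{and}\qquad\tn{\delta_\zeta k}_\alpha\lesssim|\zeta|^\alpha .
  \end{equation}

  \smallskip\noindent\textbf{Step 4: conclusion.} Extend $q$ to be constant in time for $t\leqslant0$ and for $t\geqslant T$. This preserves its H\"older norm, so $\tn{q\psi}_\alpha\leqslant\|q\|_\alpha\tn{\psi}_\alpha$ for every $\psi$. The norm $\tn{\cdot}_\alpha$ is invariant under translations and under $z\mapsto-z$. Hence \eqref{eq:dual} gives, for every kernel $\chi$ and every $z$,
  \[
    |\chi*(qf)(z)|=|\langle f,q\,\chi(z-\cdot)\rangle|\lesssim M\|q\|_\alpha\tn{\chi}_\alpha .
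  \]
  Taking $\chi=k$ and $\chi=\delta_\zeta k$ and using \eqref{eq:kernel}, we obtain $\|k*(qf)\|_\alpha\lesssim M\|q\|_\alpha$ for $k=G$ and $k=\partial_iG$. This is \eqref{eq:linear}.
\end{proof}

\end{document}
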